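\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[The three-soliton condition on graphs and cones]{The three-soliton condition on graphs and cones:\\ a proof without computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37K10; Secondary 37K40, 35Q53}
\keywords{Hirota bilinear method; three-soliton condition; phase factor; resonance}

\begin{abstract}
Shi classified the even polynomials which satisfy Hirota's three-soliton condition on the graph of a polynomial, and deduced the componentwise three-soliton conjecture for such graphs. His proof depends on Gr\"obner bases, large resultants and thousands of exact evaluations. We give a short proof that can be checked by hand. It covers every degree, multiplicity and number of variables, the $N$-soliton conditions in multiplicity one, and the failure of the four-soliton condition in higher multiplicity. The tools are an expansion at one large momentum, an identity for two colliding momenta, and the multiplicativity of the phase factor at resonances. The same method gives a brief proof of Shi's theorem on cones.
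\end{abstract}

\maketitle

\section{Introduction}

\subsection{The componentwise three-soliton conjecture}
For an even polynomial $P$ on $\C^n$, the existence of $N$-soliton solutions of $P(D)f\cdot f=0$ depends on the sums
\begin{equation}\label{eq:SN}
S_N[P](p_1,\dots,p_N):=\sum_{\sg\in\{\pm1\}^N}P\Bigl(\sum_i\sg_ip_i\Bigr)\prod_{i<j}\sg_i\sg_jP(\sg_ip_i-\sg_jp_j).
\end{equation}
We say that $P$ satisfies the \emph{$N$-soliton condition} ($N$SC) on an irreducible hypersurface $V$ if $S_N[P]$ vanishes on $V^N$. Suppose that $P(0)=0$, that $V$ is not a hyperplane, and that $P$ vanishes along $V$ to order one. Shi \cite[Conjecture~1.1]{I} conjectured that the 3SC on $V$ then implies every $N$SC on $V$.

\subsection{What was known}
Hietarinta \cite{Hie} searched for polynomials of low degree satisfying the 3SC. Newell and Zeng \cite{NZ}, extending an induction of Hirota \cite{Hir}, studied the higher conditions for a prescribed phase factor. The paper \cite{I} treats parabolas, and other graphs under restrictions on $P$.

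The unrestricted classification on graphs is the central result of \cite{II}, and we know of no other proof of it. That proof uses machine computation for the homogeneous solutions, for the kernels of a linearized condition, for the cubics which are not odd, for the four-soliton condition, and for the quintics. Odd degrees $m\ge9$ require an elimination by resultants, followed by exact evaluations for all odd $m<5937$.

\subsection{Results}
Let $u,v$ be two of the coordinates of $\C^n$. A linear change of $v$ brings any graph $v=q(u)$ with $\deg q\ge2$ to a form in which $q$ is monic and has no linear term. Put
\begin{gather*}
T_1=u,\qquad T_3=u^3+2v,\qquad T_5=u^2(u^3-4v),\qquad T_7=u(u^3-4v)(u^3+2v),\\
T_9=(u^3-4v)(u^6+28u^3v+16v^2).
\end{gather*}

\begin{mainthm}[Graphs]\label{thm:graphs}
Let $q$ be monic of degree $m\ge3$ without linear term, let $C=q(u)-v$, and let $P\ne0$ be an even polynomial on $\C^n$. Then $P$ satisfies the \textup{3SC} on $V(C)$ if and only if $P=C^\mu H$ and one of the following holds.
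\begin{enumerate}
\item[\textup{(I)}] $q=u^3$, $\mu$ is odd, and $H$ lies in one of the spaces
\begin{enumerate}
\item[\textup{(a)}] $\Span(T_1,T_3,T_5,T_7,T_9)$;
\item[\textup{(b)}] the space of linear forms on $\C^n$;
\item[\textup{(c)}] $\Span(u,\,u^3+rv)$, where $r^2-7r+1=0$.
\end{enumerate}
\item[\textup{(II)}] $q=u^5+\lambda u^3$, $\mu=1$, and $H\in\Span(u,H_5)$, where $H_5=u^5+2\lambda u^3+4v$.
\end{enumerate}
In all cases $C\nmid H$. If $\mu=1$, then $P$ satisfies the $N$\textup{SC} on $V(C)$ for every $N$. If $\mu\ge3$, it does not satisfy the \textup{4SC}.
\end{mainthm}

This contains Theorems D, E and G(i) of \cite{II}. We assume neither $C\mid P$ nor $P(0)=0$.

Parabolas were settled earlier \cite[Theorem~9.17]{I}: an even $P\neq0$ with $P(0)=0$ which vanishes on $v=u^2+q_0$ and satisfies the 3SC there exists only for $q_0=0$; it is then a constant multiple of $u^4-v^2$ and satisfies all $N$SC. Adding this case, as is done in \cite{II}, gives Theorem G(ii) of that paper.

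\begin{corollary}
The conjecture holds for every graph $v=q(u)$ with $\deg q\ge2$. Such a graph is a component carrying the \textup{3SC} for some even $P\ne0$ with $P(0)=0$ exactly when $q$ is a quadratic with $q(0)=0$, an odd cubic or an odd quintic.
\end{corollary}

We also reprove \cite[Theorem~A]{II}.

\begin{mainthm}[Cones]\label{thm:cones}
Let $P\ne0$ be even with $P(0)=0$. Let $C$ be an irreducible factor of $P$ whose top homogeneous part has an irreducible factor $F$ of degree at least two. If $P$ satisfies the \textup{3SC} on $V(C)$, then $F$ is quadratic and $P$ is a constant multiple of $F$. Conversely, an irreducible quadratic form $F$ satisfies all $N$\textup{SC} on $V(F)$.
\end{mainthm}

\subsection{What is not proved}
The general conjecture is not addressed. We do not reprove the results of \cite{II} on translated hyperbolas, Newton polygons and Hietarinta's list. Of its auxiliary Theorems B and C we prove only the parts we need.

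\subsection{Methods and organization}
Sections~\ref{sec:prelim}--\ref{sec:limits} develop the tools and prove Theorem~\ref{thm:cones}. Section~\ref{sec:monomial} finds the weighted homogeneous solutions, Section~\ref{sec:general} passes to all solutions, and Section~\ref{sec:higher} treats the higher conditions. The two theorems are proved without quoting any result of \cite{I} or \cite{II}.

Several ideas come from those papers. Soft and colliding momenta, top weighted parts, the covariance \eqref{eq:cov} and plane sections all occur in \cite{II}. A momentum is sent to infinity there on the curves $u^av^b=c$. For monomial graphs, \cite[Section~7]{II} obtains equivalents of the alternative in Lemma~\ref{lem:large} (for $m\ge4$) and of Lemma~\ref{lem:pairing}(a) by another route. The resonance identity and the fusion argument go back to \cite[Lemma~9.6]{I}, and Section~\ref{sec:suff} adapts inductions from \cite{Hir,NZ,I,II}. Testing integrability by additivity on resonant triples is an idea of Zakharov and Schulman \cite{ZS}. Arithmetic of the polynomials $(s+t)^m-s^m-t^m$ also underlies the work of Beukers \cite{Beu} and of Sanders and Wang \cite{SW}.

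The simplification has three sources. Resonances force $V(P)$ to have more components than its order at the origin allows, and this replaces the eliminations. One collision identity controls the multiplicity of $C$ at infinity, and this replaces the linearized condition. A large momentum then determines the phase factor, after which the problem on the cubic graph is linear.

\subsection*{Conventions}
A \emph{solution} on $V$ is a nonzero even polynomial satisfying the 3SC on $V$. The sign $\doteq$ means equality up to a nonzero constant factor, and $\omega=e^{2\pi i/3}$. We fix an extension $\val$ of the $2$-adic valuation to $\C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generic pairs and arcs}
Let $V=V(C)$ be an irreducible hypersurface other than a hyperplane, and let $P\ne0$ be even. Let $\mu\ge0$ and $\nu\ge0$ be the orders of $P$ along $V$ and along $2V$. Let $P_{\rm low}$ be the lowest homogeneous part of $P$, and $d$ its degree, which is even.

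The Gauss map of $V$ is not constant. Hence any combination $\alpha a+\alpha'b$ with $\alpha\alpha'\neq0$ sweeps out a dense subset of $\C^n$ as $a,b$ run over $V$. For the same reason the tangent vectors of $V$ are Zariski dense, and $D^2C$ is nonzero on a generic tangent hyperplane. So if $\psi$ is an arc in $V$ with generic $\psi(0)$ and $\psi'(0)$, then $a=\psi(\eps)$ and $b=\psi(-\eps)$ satisfy
\begin{equation}\label{eq:arc}
a-b=2\eps\psi'(0)+O(\eps^3),\qquad C\bigl(\tfrac12(a+b)\bigr)=\chi\eps^2+O(\eps^4),\quad\chi\ne0 .
\end{equation}
Thus $P(a-b)$ has order $d$ in $\eps$, and $P(a+b)$ has order $2\nu$.

We also use the continuity of roots: if polynomials $G_\eps$ of bounded degree tend to $G_0\ne0$, each zero of $G_0$ is a limit of zeros of the $G_\eps$.

\subsection{The sign sums}
For arbitrary points put $A(z,c):=-P(z-c)/P(z+c)$. On $V\times V$ this is the \emph{phase factor}. Dividing \eqref{eq:SN} by $\prod_{i<j}(-P(p_i+p_j))$ turns the $N$SC into
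\begin{equation}\label{eq:norm}
\sum_\sg P\Bigl(\sum_i\sg_ip_i\Bigr)\prod_{i<j,\ \sg_i=\sg_j}A(p_i,p_j)=0 .
\end{equation}
For $N=3$ we can also write
\begin{equation}\label{eq:three}
\tfrac12S_3[P](a,b,c)=P(a-b)B_c(a,b)+P(a+b)B_c(a,-b),
\end{equation}
where
\begin{align}
B_c(a,b)&:=P(c+a+b)P(c-a)P(c-b)+P(c-a-b)P(c+a)P(c+b)\label{eq:B}\\
&\phantom{:}=P(c+a+b)P(c+a)P(c+b)\,\bigl[A(a,c)A(b,c)-A(a+b,c)\bigr].\notag
\end{align}
Call $a,b\in V$ \emph{resonant} if $P(a+b)=0\ne P(a-b)$. For a solution and a resonant pair, \eqref{eq:three} gives $B_c(a,b)=0$ for all $c\in V$. Hence
\begin{equation}\label{eq:res}
A(a+b,c)=A(a,c)A(b,c)
\end{equation}
as rational functions of $c\in V$. In each application the expansions at hand show that these functions are defined.

\subsection{The cubic covariance}
Let $C=u^3-v$, and let $x_1,x_2,x_3$ be the $u$-coordinates of the points $\sg_ip_i\in V$. In a summand of $S_3$ the four values of $C$ are $3\prod_{i<j}(x_i+x_j)$ and the three numbers $-3x_ix_j(x_i-x_j)$. Their product $M=-81\prod x_i^2\prod_{i<j}(x_i^2-x_j^2)$ is independent of $\sg$. Therefore
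\begin{equation}\label{eq:cov}
S_3[C^2P]=M^2S_3[P]\quad\text{on }V^3 .
\end{equation}

\section{Soft momenta and cones}

\begin{lemma}\label{lem:soft}
If $0\in V$ and $P$ is a solution on $V$, then $\mu$ is odd and $\nu\le1$.
\end{lemma}
\begin{proof}
The vectors $e$ with $D_eC\equiv0$ form a subspace of codimension at least two, because $V$ is not a hyperplane. The tangent cone of $V$ at $0$ is a hypersurface, so it contains a vector $e$ outside this subspace. As $\deg D_eC<\deg C$, we have $D_eC(\psi(0))\ne0$ for a generic arc $\psi$.

Take $a,b$ as in \eqref{eq:arc}. For $x\neq0$ the continuity of roots gives $c\in V$ with $c=x\eps^2e+o(\eps^2)$. With $y=xD_eC(\psi(0))/2\chi$ we get, as $\eps\to0$,
\[
\frac{P(a-b\pm c)}{P(a-b)}\to1,\qquad\frac{P(a+b\pm c)}{P(a+b)}\to(1\pm y)^\nu,\qquad
\frac{P(a-c)}{P(a+c)},\ \frac{P(b-c)}{P(b+c)}\to(-1)^\mu .
\]
Divide \eqref{eq:three} by $P(a-b)P(a+b)P(a+c)P(b+c)$. In the limit,
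\[
(1+y)^\nu+(1-y)^\nu+2(-1)^\mu=0\qquad\text{for all }y\ne0 .
\]
Compare the coefficients of $y^0$ and $y^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
By the continuity of roots, each point of $V:=V(F)$ is a limit of points $\eps z$ with $z\in V(C)$ and $\eps\to0$. So the top homogeneous part of $P$, which is divisible by $F$, is a solution on $V$. It suffices to show that this part has degree two. We may therefore assume that $P$ is homogeneous, of degree $d$. As $2V=V$, Lemma~\ref{lem:soft} gives $\mu=\nu=1$.

For generic $c\in V$ write $P(\tau c+z)=\tau^{d-1}l(z)+\tau^{d-2}Q(z)+\cdots$. The linear form $l$ is nonzero, and the quadratic form $Q$ is nonzero on $\ker l$. The coefficient of $\tau^{3d-4}$ in $B_{\tau c}(a,b)$ is
\[
2\bigl[Q(a+b)l(a)l(b)-l(a+b)\bigl(Q(a)l(b)+Q(b)l(a)\bigr)\bigr]=-2\,Q\bigl(l(b)a-l(a)b\bigr).
\]
Fix a smooth point $a\in V$ with $l(a)\ne0$. The right side is a nonzero quadratic form in $b$ which is singular at $b=a$. It is therefore not a multiple of $F$, and it does not vanish identically on $V$. Being even in $b$, it cancels from \eqref{eq:three}, leaving $P(a-b)+P(a+b)=0$ on $V\times V$. Along the arc \eqref{eq:arc} this gives $d=2\nu=2$.

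Conversely, for a quadratic form $F$ and $p_i\in V(F)$, the factors $\sg_i\sg_jF(\sg_ip_i-\sg_jp_j)$ do not depend on $\sg$, and $\sum_\sg F(\sum\sg_ip_i)=0$.
\end{proof}

\section{Collisions and large momenta}\label{sec:limits}

From now on $q$ is as in Theorem~\ref{thm:graphs}, $C=q(u)-v$, $V=V(C)$ and $\bp(t)=(t,q(t))$. Until Section~\ref{sec:variables} we take $n=2$.

Give $u,v$ the weights $1,m$. Let $P^*$ be the part of $P$ of top weight, and $W$ its weight. If $P$ satisfies the $N$SC on $V$, then $P^*$ satisfies it on $v=u^m$. Indeed, it suffices to take the terms of degree $W(1+\binom N2)$ in $S_N[P](\bp(t_1),\dots,\bp(t_N))$.

\subsection{Collisions}
Write $P=\sum_{i\ge\mu}f_i(u)C^i$. For $a=\bp(s)$, $c=\bp(t)$ and $A=A(a,c)$ put
\begin{gather*}
D=q'(t)-q'(s),\qquad L=\partial_s\log A,\qquad E=P(2a+c)A+P(2a-c)/A,\\
K=\bigl(\mu q''(t)+DL\bigr)f_\mu(t)+2Df_\mu'(t)+2D^2f_{\mu+1}(t).
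\end{gather*}
Let $G=D^\mu f_\mu(t)$ for even $\mu$, and $G=D^{\mu-1}K$ for odd $\mu$. By \eqref{eq:arc}, $A$ has the even order $h:=d-2\nu$ along $s=t$. Consequently
\begin{equation}\label{eq:diag}
K|_{s=t}=(\mu-h)\,q''(t)f_\mu(t).
\end{equation}
In particular $G$ is never identically zero.

\begin{lemma}\label{lem:coll}
Let $P$ be a solution.
\begin{enumerate}
\item[\textup{(a)}] If $E\ne0$, then $h$ is the even one of $\mu$ and $\mu+1$, and $G/E$ is a function of $s$ alone.
\item[\textup{(b)}] If $q=u^m$, then $E\neq0$, $\mu$ is odd, $\nu\le1$ and $d=\mu+1+2\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply \eqref{eq:norm} to $a_\pm=\bp(s\pm\eps)$ and $c$, and put $\delta=a_+-a_-$:
\begin{multline*}
A(a_+,a_-)\bigl[P(a_++a_-+c)A(a_+,c)A(a_-,c)+P(a_++a_--c)\bigr]\\
+P(c+\delta)A(a_+,c)+P(c-\delta)A(a_-,c)=0 .
\end{multline*}
The first line has leading term $\eps^hAE$ times a nonzero function of $s$. The second line is twice the even part in $\eps$ of $P(c+\delta)A(a_+,c)$. Since
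\[
C(c+\delta)=2\eps\bigl(D+\eps q''(t)\bigr)+O(\eps^3),\qquad A(a_+,c)=A\cdot(1+\eps L+\cdots),
\]
its leading term is $2(2\eps)^\mu AG$ for even $\mu$ and $(2\eps)^{\mu+1}AG$ for odd $\mu$. The two leading terms must cancel.

(b) By Lemma~\ref{lem:soft}, $\mu$ is odd and $\nu\le1$. Suppose that $E=0$, that is, $P(2a+c)A^2=-P(2a-c)$. Along $s=t$ the right side has order $2\mu$. So $h\le\mu$, and $h\le\mu-1$ by parity. Then $P(2a+c)$ vanishes for $s=t$, which means that $P$ vanishes on $3V$. The distinct curves $V,2V,3V$ pass through $0$, so $d\ge\mu+\nu+1$. This gives $h\ge\mu$, a contradiction. Now apply (a).
\end{proof}

\subsection{One large momentum}
Let $q=u^m$, and let $P$ be even and weighted homogeneous with $\mu$ odd. Factor the binary form $P(U,Z^m)$ as
\[
P(U,Z^m)\doteq(U-Z)^\mu\prod_{i=1}^{W-\mu}\bigl(\alpha_iU+(1-\alpha_i)Z\bigr),
\]
and put $\ell:=\sum\alpha_i$ and $\ell_3:=\sum\alpha_i^3$. Since $P(1+x,1)\doteq x^\mu\prod(1+\alpha_ix)$, both numbers are sums of contributions of the factors of $P$, given by Newton's formulas. A factor $1+e_1x+e_2x^2+e_3x^3+\cdots$ contributes $e_1$ and $e_1^3-3e_1e_2+3e_3$. For example,
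\begin{equation}\label{eq:newton}
(1+x)^j-1\quad\text{contributes}\quad\tfrac12(j-1)\quad\text{and}\quad-\tfrac18(j-1)(j-3).
\end{equation}

\begin{lemma}\label{lem:large}
For $z=(x,y)$ with $x\ne0$ and $\tau\to\infty$,
\begin{align}
P(\bp(\tau)+z)&\doteq\tau^{W-\mu}x^\mu\bigl(1+O(\tau^{-1})\bigr),\notag\\
\log A(z,\bp(\tau))&=-2\ell x\,\tau^{-1}-\tfrac23(\ell_3x^3+\ell'y)\,\tau^{-3}+O(\tau^{-4}),\label{eq:large}
\end{align}
where $\ell'$ is a constant. If $a,b$ have $u$-coordinates $s,t$, then $B_{\bp(\tau)}(a,b)$ has degree at most $3(W-\mu-1)$ in $\tau$, and the coefficient of this power is $\doteq\ell_3\,(st(s+t))^{\mu+1}$.

If $P$ is a solution, then either $\ell_3=0$, or
\begin{equation}\label{eq:kdv}
A(\bp(s),\bp(t))=\Bigl(\frac{s-t}{s+t}\Bigr)^{\mu+1}\qquad\text{and}\qquad\ell=\mu+1 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\eps=1/\tau$ and $\eta=(1+\eps^my)^{1/m}-1=\eps^my/m+O(\eps^{2m})$. Then
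\[
P(\bp(\tau)+z)\doteq\tau^W(\eps x-\eta)^\mu\prod_i\bigl(1+\alpha_i\eps x+(1-\alpha_i)\eta\bigr).
\]
Replacing $z$ by $-z$ multiplies $\eps x-\eta$ by $-1+O(\eps^{2m-1})$. Taking logarithms of the other factors gives \eqref{eq:large}.

In the bracket of \eqref{eq:B} the terms linear in $z$ cancel, so the bracket equals $2\ell_3st(s+t)\tau^{-3}+O(\tau^{-4})$. This proves the statement on $B$. If $\ell_3\neq0$, the leading coefficient in \eqref{eq:three} gives the formula for $A$. Comparing it with \eqref{eq:large} gives $\ell=\mu+1$.
\end{proof}

\section{Monomial graphs}\label{sec:monomial}

\begin{theorem}\label{thm:monomial}
Let $P$ be a weighted homogeneous solution on $v=u^m$, $m\ge3$. Then either
\begin{itemize}
\item $m=3$ and $P\doteq C^\mu T$, with $\mu$ odd and $T$ one of $T_1,T_3,T_5,T_7,T_9$, $v$, $u^3+rv$, where $r^2-7r+1=0$; or
\item $m=5$, and $P\doteq uC$ or $P\doteq(u^5+4v)C$.
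\end{itemize}
\end{theorem}

The proof occupies this section. By Lemma~\ref{lem:coll}, $\mu$ is odd, $\nu\le1$ and $d=\mu+1+2\nu$.

\subsection{Even degree}
For even $m$ the curves $\pm V,\pm2V$ are distinct, so $d\ge2\mu+2\nu$. Hence $\mu=1$ and
\[
P\doteq(u^{2m}-v^2)(u^{2m}-4^{m-1}v^2)^\nu .
\]
By \eqref{eq:newton} with $j=2m$, the contributions of the first factor to $\ell$ and $\ell_3$ have negative valuation. Those of the second are $2$-adic integers. So $\ell\ne2$ and $\ell_3\ne0$, contrary to Lemma~\ref{lem:large}.

\subsection{Odd degree: pairing of components}
Let $m=2k+1$. Then
\[
P\doteq u^\varrho\prod_{\gamma\in\Gamma}(\gamma u^m-v)^{n_\gamma}
\]
for a finite set $\Gamma\subset\C$. Here $n_1=\mu$, and $\gamma_0:=2^{1-m}$ has multiplicity $\nu$. Call the factors with $\gamma\ne1,\gamma_0$ \emph{free}. The formula for $d$ says that, counting multiplicities,
\begin{equation}\label{eq:count}
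\varrho+\#\{\text{free factors}\}=\nu+1\le2 .
\end{equation}
To a factor with $\gamma\ne1$ attach the number $\beta=m\gamma/(\gamma-1)$. For $\gamma_0$ this is $\beta_0=-m/(2^{m-1}-1)$. Newton's formulas give, with sums over all such factors,
\begin{equation}\label{eq:ell}
\ell=k\mu+\varrho+\sum\beta,\qquad\ell_3=-\tbinom k2\mu+\varrho+\sum g(\beta),
\end{equation}
where $g(\beta):=\beta^3-3k\beta^2+k(2k-1)\beta$.

Let $0\ne\gamma\in\Gamma$ and $z=(x,\gamma x^m)$ with $x\ne0$. Expanding each factor at $t=0$ gives
\begin{equation}\label{eq:theta}
P(z+\bp(t))\doteq t^{n_\gamma}\Bigl(1+\frac{\theta_\gamma}xt+O(t^2)\Bigr),\qquad
\theta_\gamma:=\varrho+kn_\gamma+\sum_{\gamma'\ne\gamma}\frac{mn_{\gamma'}\gamma'}{\gamma'-\gamma}.
\end{equation}
Thus $\theta_1=\ell$, and $A(z,\bp(t))=(-1)^{n_\gamma+1}(1-2\theta_\gamma t/x+O(t^2))$.

Put $\kappa=(s+t)^2/st$ and $\varphi(\kappa)=(s^m+t^m)/(s+t)^m$. This is a polynomial of degree $k$ in $1/\kappa$, with integer coefficients and leading coefficient $\pm m$. For $\kappa\ne0,4$,
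\[
\bp(s)+\bp(t)\ \text{ lies on }\ v=\varphi(\kappa)u^m,\qquad \bp(s)-\bp(t)\ \text{ lies on }\ v=\varphi(4-\kappa)u^m .
\]

\begin{lemma}\label{lem:pairing}
\textup{(a)} If $\nu=1$ and $\varrho\le1$, then
\begin{equation}\label{eq:star}
4\ell=\theta_{\gamma_0}=k+\varrho+(m-\beta_0)\Bigl(\mu+\sum_{\rm free}\frac\beta{\beta-\beta_0}\Bigr).
\end{equation}
\textup{(b)} Let $\kappa\ne0,4$ and $0\ne\gamma=\varphi(\kappa)\in\Gamma$. Then either $\varphi(4-\kappa)\in\Gamma$, or $n_\gamma$ is odd and $\theta_\gamma=\ell\kappa$.

\textup{(c)} If $m\ge5$, then $\ell\ne0$.
\end{lemma}
\begin{proof}
(a) The second equality is \eqref{eq:theta}. For the first, use Lemma~\ref{lem:coll} with $s=1$ and $t\to0$. The polynomials $f_\mu$ and $f_{\mu+1}$ are constant multiples of $u^w$ and $u^{w-m}$, where $w=W-m\mu\ge2m+1$. Also $L$ is bounded. So $G=O(t^3)$, and hence $E=O(t^3)$. By \eqref{eq:theta}, the coefficient of $t^2$ in $E$ is $\doteq\frac12\theta_{\gamma_0}-2\ell$.

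(b) If $\varphi(4-\kappa)\notin\Gamma$, the pair $\bp(s),\bp(t)$ is resonant. Let $c\to0$ in \eqref{eq:res}. The first two orders show that $n_\gamma$ is odd and $\theta_\gamma/(s+t)=\ell/s+\ell/t$.

(c) Suppose that $\ell=0$. Then $\ell_3=0$ by Lemma~\ref{lem:large}. Forming $\ell_3-k(2k-1)\ell$ in \eqref{eq:ell} shows that $\sum\beta^2(\beta-3k)$ is real and positive. We have $-\frac13\le\beta_0<0$, so the sum $S$ of the free $\beta$ satisfies $S=-k\mu-\varrho-\nu\beta_0\le-\frac53$. If there is only one free factor, all $\beta$ are negative, which is impossible.

So there are two, and $\nu=1$, $\varrho=0$. Their product $\Pi$ satisfies $S^2(S-3k)+3\Pi(2k-S)>0$. Hence $\Pi$ is real and $\Pi>S^2/3>\beta_0S>0$. The sum in \eqref{eq:star} equals $(2\Pi-\beta_0S)/(\Pi-\beta_0S+\beta_0^2)$, which is positive. Thus $\ell>0$, a contradiction.
\end{proof}

\subsection{Degree at least seven}
Taking $st=1$ shows that if $\varphi(\kappa)=\gamma$, then
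\[
\varphi(4-\kappa)^2=\Psi_\gamma(\kappa):=\frac{4-\gamma^2\kappa^m}{(4-\kappa)^m}.
\]
We have $\Psi_\gamma(0)=\gamma_0^2$ and $\Psi_\gamma'=4m(1-\gamma^2\kappa^{m-1})/(4-\kappa)^{m+1}$. So $\Psi_1$ is strictly increasing on $[0,1]$, and $\Psi_{\gamma_0}$ on $[0,4)$. At the points $\kappa_j=4\cos^2(j\pi/m)$, $1\le j\le k$, we have
\begin{equation}\label{eq:signs}
\varphi(\kappa_j)=(-1)^j\gamma_0/\cos^m(j\pi/m).
\end{equation}

\emph{Step 1: there is $\kappa_*\in(0,1]$ with $\varphi(\kappa_*)=1$ and $\gamma_*:=\varphi(4-\kappa_*)\in\Gamma$.}
For $m\ge9$ we have $\kappa_{k-1}\le1$. The values \eqref{eq:signs} at $j=k-1,k$ have opposite signs and modulus at least $2$. So $\varphi=1$ at some $\kappa_*\in(0,1)$. Since $\theta_1=\ell\ne\ell\kappa_*$, Lemma~\ref{lem:pairing}(b) gives $\gamma_*\in\Gamma$.

For $m=7$ take $\kappa_*=1$, so that $\gamma_*=-1/27$. If $\gamma_*\notin\Gamma$, then $\bp(\omega),\bp(\omega^2)$ is a resonant pair with sum $\bp(-1)$. Consider \eqref{eq:res} at $c=\bp(\tau)$, $\tau\to1$. The left side has a pole of order $\mu+1$. Each factor on the right has a pole of order $2\mu$, because $(s+t)^7-s^7-t^7=7st(s+t)(s^2+st+t^2)^2$. But $\mu+1\ne4\mu$.

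The monotonicity of $\Psi_1$ now gives $\gamma_0<|\gamma_*|\le3^{-k}$. So $\gamma_*$ is free, and $\varrho\le\nu$ by \eqref{eq:count}.

\emph{Step 2: $\nu=0$.}
Suppose that $\nu=1$. By \eqref{eq:signs}, the equation $\varphi(\kappa)=\gamma_0$ has $k-1\ge2$ roots in $(0,4)$. Since $\theta_{\gamma_0}=4\ell\ne\ell\kappa$, each gives an element $\varphi(4-\kappa)$ of $\Gamma$. By the monotonicity of $\Psi_{\gamma_0}$, these elements differ from each other and from $\gamma_0$.

As $m$ is odd, $\val\varphi(\kappa)\ge0$ if and only if $\val\kappa\le0$. This condition is invariant under $\kappa\mapsto4-\kappa$. Therefore the new elements have negative valuation, like $\gamma_0$, whereas $1$ and $\gamma_*$ do not. So there are at least three free factors, contradicting \eqref{eq:count}.

\emph{Step 3.}
Now $P\doteq C^\mu(\gamma_*u^m-v)$, with $\beta$ real and $|\beta|\le m/(3^k-1)<1$. So $\ell=k\mu+\beta>\mu+1$. Hence $\ell_3=0$, that is, $g(\beta)=\binom k2\mu$. For $m=7$ we have $\beta=\frac14$, and $g(\beta)$ is not an integer. For $m\ge9$ we have $|\beta|<\frac18$, so $|g(\beta)|<k^2/4<\binom k2$. Thus there is no solution.

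\subsection{Degree five}
Use the coordinate $y=\kappa/(\kappa-2)$. Then
\[
\varphi=\frac{5-y^2}{4y^2},\qquad\beta=\frac{y^2-5}{y^2-1},
\]
and $\kappa\mapsto4-\kappa$ becomes $y\mapsto2-y$. The finite set $Y=\{y:\varphi\in\Gamma\}$ satisfies $Y=-Y$. The points $\pm1$ lie over $\gamma=1$, and $\pm2$ lie over $\gamma_0$.

If \eqref{eq:kdv} held, $P(a+b)$ and $P(a-b)$ would vanish together for $\kappa\ne0,4$. Then $Y$ would contain $-1,3,-3,5,-5,\dots$. So $\ell_3=0$, which reads
\begin{equation}\label{eq:five}
\mu=\varrho+\sum g(\beta),\qquad g(\beta)=\beta^3-6\beta^2+6\beta .
\end{equation}
Consider a free factor with $\beta\ne0,1$. It has $\gamma\neq0$ and lies under two distinct finite points $\pm y$. Since $\ell\ne0$, at most one of them satisfies $\theta_\gamma=\ell\kappa$. By Lemma~\ref{lem:pairing}(b) we may choose the sign so that $2-y\in Y$.

Let $\nu=0$. If $\varrho=1$, then $\mu=1$ by \eqref{eq:five}, and $P\doteq uC$. Otherwise there is one free factor. Either $\beta\in\{0,1\}$, or $2-y\in\{\pm1,\pm y\}$, which gives $y=3$ and $\beta=\frac12$. Only $\beta=1$ satisfies \eqref{eq:five}, and it gives $\mu=1$ and $P\doteq(u^5+4v)C$.

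Let $\nu=1$, so that $\beta_0=-\frac13$ occurs. For $\varrho=2$ the right side of \eqref{eq:five} is not an integer. For $\varrho\le1$, Lemma~\ref{lem:pairing} at $y=-2$ gives $4\in Y$. So $\beta=\frac{11}{15}$ occurs. A second free factor has $\beta\in\{0,1\}$ or $2-y\in\{\pm1,\pm2,\pm4,\pm y\}$. In the latter case $y\in\{3,4,6\}$ and $\beta\in\{\frac12,\frac{11}{15},\frac{31}{35}\}$. In every case the right side of \eqref{eq:five} has $5$ or $7$ in its denominator. So $\nu=1$ is impossible.

\subsection{Degree three}
By \eqref{eq:cov} we may take $\mu=1$. Here
\[
\varphi=1-3/\kappa,\qquad\beta=3-\kappa,\qquad\beta_0=-1,\qquad g(\beta)=\beta(\beta^2-3\beta+1).
\]
The factor $u^3+\rho v$ has $\beta=3/(1+\rho)$, and $v$ has $\beta=0$. By Lemma~\ref{lem:large}, $\ell=2$ or $\ell_3=0$.

Let $\nu=0$. Either $T=u$, or there is one free factor, with $\beta=1$ or $g(\beta)=0$. This gives $T_3$, $v$ or $u^3+rv$.

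Let $\nu=1$. If $\varrho=2$, then $T=T_5$. Otherwise \eqref{eq:star} becomes
\[
\sum_{\rm free}\frac{\beta^2}{1+\beta}=\frac{5-3\varrho}4 .
\]
For $\varrho=1$ this gives $\beta=1$, which is $T_7$, or $\beta=-\frac12$. The latter has $\ell=\frac12$ and $\ell_3\notin\mathbb Z$, so it is excluded.

For $\varrho=0$ put $y_i=1+\beta_i=4-\kappa_i$ for the two free factors. Then $y_i\ne0,4$, and
\begin{equation}\label{eq:c1}
y_1+y_2+y_1^{-1}+y_2^{-1}=\tfrac{21}4,\qquad\ell=y_1+y_2-2 .
\end{equation}
If $\ell=2$, we find $\beta_1+\beta_2=2$ and $\beta_1\beta_2=\frac15$, which is $T_9$. Suppose that $\ell\ne2$. Then $\ell_3=0$, that is,
\begin{equation}\label{eq:c2}
\sum_i(y_i^3-6y_i^2+10y_i)=15 .
\end{equation}
If $y_i\ne1,2$, then $\varphi(\kappa_i)\ne0$ and $\varphi(4-\kappa_i)\notin\Gamma$. In that case Lemma~\ref{lem:pairing}(b) and \eqref{eq:theta} give $y_1\ne y_2$ and
\begin{equation}\label{eq:c3}
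\frac4{y_i(4-y_i)}+\frac{y_j-1}{y_j-y_i}=y_1+y_2-3\qquad(j\ne i).
\end{equation}
By \eqref{eq:c2}, either both $\val y_i$ are negative, or both are nonnegative and one of them, say $\val y_2$, is zero.

In the first case \eqref{eq:c1} gives $\val(y_1+y_2)=-2$. Add the two equations \eqref{eq:c3}. The left side is $1+\sum4/(y_i(4-y_i))$, of valuation $0$, while the right side has valuation $-1$. In the second case \eqref{eq:c1} gives $\val y_1=2$. Then in \eqref{eq:c3} with $i=1$ the first term is the only one of negative valuation. Both cases are impossible, and Theorem~\ref{thm:monomial} is proved.\qed

\medskip
We record from \eqref{eq:ell} that, for every odd $\mu$,
\begin{equation}\label{eq:l3}
\ell_3=2-j\neq0\ \text{ for }C^\mu T_j,\qquad\ell_3=0\ \text{ for }C^\mu v\text{ and }C^\mu(u^3+rv).
\end{equation}

\section{Arbitrary graphs}\label{sec:general}

This section proves that every solution appears in Theorem~\ref{thm:graphs}. Theorem~\ref{thm:monomial}, applied to $P^*$, already gives $m\in\{3,5\}$.

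\subsection{Values at pairs}
For $q=u^3$, at the point $\bp(s)-\bp(t)$ we have
\begin{equation}\label{eq:pair3}
\begin{gathered}
C=-3st(s-t),\qquad u^3+2v=3(s-t)(s^2+t^2),\qquad u^3-4v=-3(s-t)(s+t)^2,\\
u^6+28u^3v+16v^2=9(s-t)^2(5s^4+6s^2t^2+5t^4).
\end{gathered}
\end{equation}
So each $T_j$ takes there the value $s-t$ times a polynomial in $s^2,t^2$.

For $q=u^5+\lambda u^3$ put $R_5(s,t)=(s-t)^2(s^2-st+t^2+\frac35\lambda)$. At $\bp(s)-\bp(t)$ we have
\begin{equation}\label{eq:pair5}
uC=-5st\,R_5(s,t),\qquad H_5=(s-t)(s^2+t^2)(5s^2+5t^2+6\lambda).
\end{equation}
On the conic $s^2+st+t^2+\frac35\lambda=0$ we have $\bp(s)+\bp(t)=\bp(s+t)$, and
\[
R_5(s,\tau)=(\tau-s)^2(\tau+t)(\tau-s-t),\qquad R_5(s+t,\tau)=(\tau-s-t)^2(\tau-s)(\tau-t).
\]
Hence on this conic
\begin{equation}\label{eq:fusion}
R_5(s,\tau)R_5(t,\tau)=(\tau^2-s^2)(\tau^2-t^2)\,R_5(s+t,\tau).
\end{equation}

\subsection{The multiplicity at infinity}
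Let $\mu^*$ be the multiplicity of $u^m-v$ in $P^*$. It is odd.

\begin{proposition}\label{prop:mult}
If $P$ is a solution, then $q$ is odd and $\mu^*=\mu$.
\end{proposition}
\begin{proof}
Denote by $A_*,D_*,L_*,E_*,K_*,G_*$ the quantities of Lemma~\ref{lem:coll} for $P^*$. Since $E_*\ne0$, the top homogeneous parts of $A,D,L,E$, as rational functions of $(s,t)$, are $A_*,D_*,L_*,E_*$. In particular $E\neq0$. Lemma~\ref{lem:coll}(a), applied to both $P$ and $P^*$, shows that
\begin{equation}\label{eq:top}
G^{\rm top}\doteq s^iD_*^{\mu^*-1}K_*\qquad\text{for some integer }i .
\end{equation}
By \eqref{eq:diag}, the right side has order exactly $\mu^*-1$ along $s=t$.

\emph{Case 1: $\mu$ is odd and $\deg f_{\mu+1}\le\deg f_\mu-m$.}
Every term of $K$ has degree at most $\deg f_\mu+m-2$. On $s=t$ the part of this degree equals $(\mu-\mu^*-1)\,m(m-1)t^{m-2}f_\mu^{\rm top}(t)$, which is nonzero by parity. So $G^{\rm top}$ has order $\mu-1$ along $s=t$, and $\mu^*=\mu$. If $q$ were not odd, $C(-z)^\mu$ would be a further factor of the even polynomial $P$, giving $\mu^*\ge2\mu$.

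\emph{Case 2: otherwise.} We derive a contradiction. Now $G^{\rm top}\doteq D_*^{\,h}t^e$, where $h$ is the even one of $\mu,\mu+1$ and $e=\deg f_h$. By \eqref{eq:top}, $h=\mu^*-1$ and $K_*\doteq s^jt^e$ for some integer $j$. The function $K_*$ is homogeneous of degree $w+m-2$, where $w=W-m\mu^*$ is odd. At $t=1$,
\[
K_*\doteq\mu^*(m-1)+(1-s^{m-1})(L_*+2w)+\zeta(1-s^{m-1})^2
\]
for a constant $\zeta$. So $A_*(s,1)$ has no zero or pole with $s\neq0$ and $s^{m-1}\ne1$. For $m=5$ it has a pole at $s=\omega$, by \eqref{eq:pair5}. Therefore $m=3$.

As $A_*(0,1)=1$ and $A_*(-s,1)=1/A_*(s,1)$, we get $A_*(s,1)=((s-1)/(s+1))^{\mu^*+1}$. Hence
\[
-2+2w(1-s^2)+\zeta(1-s^2)^2\doteq s^j .
\]
The logarithmic derivative at $s=1$ gives $j=2w$, and $j\le4$. So $w=1$ and $e=0$. Thus $P^*\doteq u(u^3-v)^{\mu^*}$, and $f_{\mu^*-1}$ is a nonzero constant $\delta$.

Normalize $P^*=u(u^3-v)^{\mu^*}$ and write $q=u^3+q_2u^2+q_0$. All other terms of $P$ have even weight at most $3\mu^*-1$. Substituting $u^3-v=C-q_2u^2-q_0$ shows that the odd part of $f_{\mu^*-1}$ is $-\mu^*u(q_2u^2+q_0)$. Hence $q=u^3$.

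By Lemma~\ref{lem:soft}, $\mu$ is odd, so $\mu^*=\mu+2$. The polynomial $f_\mu$ is odd, and $\deg f_\mu<3$ because we are not in Case~1. By \eqref{eq:cov} we obtain a solution
\[
Q=uC^3+\delta C^2+\delta'uC,\qquad\delta\delta'\ne0 .
\]
At $\bp(\tau)+(x,y)$ we have $Q/uC^3=1+\delta/(3x\tau^3)+O(\tau^{-4})$. So \eqref{eq:large} holds for $Q$ with $x^3+\delta/x$ in place of $\ell_3x^3$.

Put $X=(s+t)^2$ and $Z=st$. Then $Q(\bp(s)+\bp(t))=3XZ(9XZ^2+3\delta Z+\delta')$. On the curve $9XZ^2+3\delta Z+\delta'=0$, parametrized by $Z$, we have
\[
Q(\bp(s)-\bp(t))=18Z^2(X-4Z)(6Z^2+\delta).
\]
So a generic point of this curve is a resonant pair. There \eqref{eq:res} says that the value of $x^3+\delta/x$ at $s+t$ is the sum of its values at $s$ and $t$. This reads $3XZ^2+\delta(Z-X)=0$. The two equations give $3\delta X+\delta'=0$, but $X$ is not constant on the curve.
\end{proof}

\subsection{The cubic and the quintic}
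Let $m=3$. Then $q=u^3$, and by Proposition~\ref{prop:mult} and \eqref{eq:cov} we may assume $P=CH$, where $H$ is odd with top part $T$ as in Theorem~\ref{thm:monomial}. If $T$ is $v$ or $u^3+rv$, then $H=T+\alpha u$, which lies in (b) or (c).

Let $T=T_j$, and let $b(s,t)$ be the coefficient of $\tau^{3W-6}$ in $B_{\bp(\tau)}(\bp(s),\bp(t))$. It has degree at most six. By Lemma~\ref{lem:large} and \eqref{eq:l3}, its part of degree six is $\doteq(st(s+t))^2$. Now $B_c$ has the form $\prod P(c-z_i)+\prod P(c+z_i)$ with $z_1+z_2+z_3=0$. Since $P(c)=0$, this vanishes to second order when one $z_i$ tends to $0$. So $(st(s+t))^2$ divides $b$, and $b\doteq(st(s+t))^2$. By \eqref{eq:three},
\[
A(\bp(s),\bp(t))=(s-t)^2/(s+t)^2 .
\]
For this fixed $A$, the relation $P(a-b)=-A(a,b)P(a+b)$ and the condition \eqref{eq:norm} are linear in $P$ and invariant under weighted scaling. So each nonzero weighted homogeneous part of $P$ is a solution with this phase factor. It has $\mu=1$ and $\ell=2$, and is therefore a multiple of some $CT_i$. Thus $H$ lies in (a).

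Let $m=5$. Then $q=u^5+\lambda u^3$ and $P=CH$, where $H$ is odd with top part $\doteq u$ or $\doteq u^5+4v$. So $H\doteq u$, or $H\doteq H_5+\alpha u+\delta u^3$. In the second case \eqref{eq:pair5} gives
\begin{gather*}
A(\bp(x),\bp(\tau))=\frac{R_5(x,\tau)\,J(x,\tau)}{R_5(x,-\tau)\,J(x,-\tau)},\\
J(x,\tau):=\alpha+(x^2+\tau^2)(5x^2+5\tau^2+6\lambda)+\delta(x-\tau)^2 .
\end{gather*}
A point $(s,t)$ far out on the conic of \eqref{eq:fusion} is a resonant pair, since $t/s$ is then close to $\omega^{\pm1}$. By \eqref{eq:res} and \eqref{eq:fusion}, the value of $\log(J(x,\tau)/J(x,-\tau))$ at $x=s+t$ is the sum of its values at $s$ and $t$. Its coefficient of $\tau^{-5}$ is $\frac85\delta x^3$ plus a linear term in $x$. So $\delta=0$, and we are in case (II).

\subsection{More variables}\label{sec:variables}
Let $P=C^\mu H$ with $C\nmid H$ be a solution on $\C^n$. For $\xi,\eta\in\C^{n-2}$ put $H_{\xi\eta}(u,v)=H(u,v,\xi u+\eta v)$. These planes cover the set $u\ne0$. So for generic $(\xi,\eta)$ we have $C\nmid H_{\xi\eta}$, and $C^\mu H_{\xi\eta}$ is a solution in two variables.

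Hence $q$ and $\mu$ are as in Theorem~\ref{thm:graphs}, and $H_{\xi\eta}$ lies in one of finitely many linear spaces. As $\C^{2n-4}$ is irreducible, one of these spaces contains every $H_{\xi\eta}$. If it is $\Span(u,v)$, then $H$ is homogeneous of degree one. In each of the other spaces an element is determined by its restriction to $v=0$. Since $H_{\xi\eta}(u,0)$ does not involve $\eta$, neither does $H_{\xi\eta}$. So $H$ depends only on $u,v$ and lies in that space.

\section{The higher conditions}\label{sec:higher}

Restricting the listed cofactors $H$ to $V$ shows that $C\nmid H$. By \eqref{eq:cov}, it remains to prove all $N$SC for $\mu=1$ and to disprove the 4SC for $\mu\ge3$.

\subsection{Multiplicity one}\label{sec:suff}
For family (b) we repeat the parity argument of \cite[Theorem~4.1]{I}. Let $t_i=u(p_i)$ and $l_i=H(p_i)$. Write $e_j$ for the elementary symmetric polynomials and $\Delta$ for the Vandermonde product. Then
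\[
S_N\doteq\Bigl(\prod t_i\Bigr)^{N-1}\sum_\sg(e_1\Delta)(\sg l)\cdot\bigl((e_1e_2-e_3)\Delta\bigr)(\sg t).
\]
The polynomials $e_1$ and $e_1e_2-e_3$ are the Schur polynomials $s_{(1)}$ and $s_{(2,1)}$. So the two factors are alternants, with exponents $\{0,\dots,N-3\}$ together with $\{N-2,N\}$ and $\{N-1,N+1\}$ respectively. These sets have different numbers of odd elements. Every monomial of the product is therefore odd in some $\sg_i$, and the sum vanishes.

In the other families $P(\bp(s)-\bp(t))$ is $st\,R(s,t)$ times a nonzero polynomial in $s^2,t^2$. Here $R=(s-t)^2$ in (a), $R=(s-t)H(\bp(s)-\bp(t))$ in (c), and $R=R_5$ in (II). In each case $R(s,t)=R(t,s)=R(-s,-t)$ and $R(s,s)=0$. Thus $S_N$ is a nonzero polynomial times
\[
F_N(t):=\sum_\sg P\Bigl(\sum_i\bp(\sg_it_i)\Bigr)\prod_{i<j}R(\sg_it_i,\sg_jt_j),
\]
which is symmetric and even in each $t_i$. We have $F_1=F_2=0$, since $S_1$ and $S_2$ vanish on $V$ and $V^2$.

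Let $N\ge3$ and assume $F_{N-1}=F_{N-2}=0$. At $t_1=0$, $F_N$ is a multiple of $F_{N-1}$. At $t_1=t_2$ only the terms with $\sg_1=-\sg_2$ survive, and $F_N$ is a multiple of $F_{N-2}$. By symmetry $F_N$ is divisible by
\[
\Omega_N=\prod_it_i^2\prod_{i<j}(t_i^2-t_j^2)^2,\qquad\deg\Omega_N=2N^2 .
\]

\emph{Family (a).} As $F_N$ is linear in $P$, we may take $P=CT_j$. Then $\deg F_N\le j+3+N(N-1)$, which is less than $2N^2$ unless $j=9$ and $N=3$. For that case note that, by \eqref{eq:pair3}, $Cu^3(u^3-4v)^2$ has the same weight and the same $R$ as $CT_9$. On the plane spanned by these two polynomials, $F_3/\Omega_3$ is a linear functional. Its kernel contains a homogeneous solution of weight $12$ divisible by $u^3-4v$. By Theorem~\ref{thm:monomial} this solution is $\doteq CT_9$.

\emph{Family (c).} We may take $H=u^3+rv+\alpha u$. Then $\deg F_N\le6+2N(N-1)$, which is less than $2N^2$ for $N\ge4$. For $N=3$, $F_3/\Omega_3$ is a constant independent of $\alpha$. Take $\alpha=0$. If the constant were nonzero, $S_3\doteq(t_1t_2t_3)^2\Omega_3$ would have degree $12$ in $t_3$. But $\ell_3=0$, so by Lemma~\ref{lem:large} and \eqref{eq:three} this degree is less than $12$.

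\emph{Family (II).} Let $(t_1,t_2)$ lie on the conic of \eqref{eq:fusion}. Only the terms with $\sg_1=\sg_2$ survive, and \eqref{eq:fusion} gives
\[
F_N=R_5(t_1,t_2)\prod_{j\ge3}(t_j^2-t_1^2)(t_j^2-t_2^2)\cdot F_{N-1}(t_1+t_2,t_3,\dots,t_N)=0 .
\]
Fix generic $t_2,\dots,t_N$. By symmetry and evenness, $F_N$ has $4(N-1)$ zeros in $t_1$ in addition to the $4N-2$ zeros of $\Omega_N$. Its degree in $t_1$ is at most $9+4(N-1)$, since $C(\bp(t_1)+z)$ has degree at most four in $t_1$. As $4N+5<8N-6$, we get $F_N=0$.

\subsection{Higher multiplicity}
Let $P$ be a solution on $v=u^3$ which satisfies the 4SC. We show that $\mu=1$. Restricting to a generic plane and taking the top part preserves the 4SC and the multiplicity. So let $P=C^\mu T$ as in Theorem~\ref{thm:monomial}.

Suppose first that $\nu=0$, so that $d=\mu+1$. In \eqref{eq:norm} take $p_{1,2}=\bp(s\pm\eps)$ and $p_{3,4}=\bp(t\pm\eps)$, and put $\delta=p_1-p_2$, $\delta'=p_3-p_4$. Consider the eight terms with $\sg_1=1$, and write $A=A(\bp(s),\bp(t))$. Up to higher orders in $\eps$:
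\begin{itemize}
\item the two terms in which both pairs have opposite signs give $A^2P(\delta\pm\delta')$;
\item the four terms in which one pair has opposite signs give $-A^2P(\delta)$ twice and $-A^2P(\delta')$ twice;
\item the remaining two terms are $O(\eps^{2d})$.
\end{itemize}
At order $\eps^d$ we obtain, with $e=\bp'(s)$ and $e'=\bp'(t)$,
\[
P_{\rm low}(e+e')+P_{\rm low}(e-e')=2P_{\rm low}(e)+2P_{\rm low}(e').
\]
This is a polynomial identity in $s,t$. At $s=t$ it gives $2^d=4$, so $\mu=1$.

Suppose now that $\nu=1$, so that $T\in\{T_5,T_7,T_9\}$ and $\ell_3\ne0$. Let $c=p_4=\bp(\tau)$ with $\tau\to\infty$. For $i\le3$ put $x_i=\sg_it_i$ and $z_i=\bp(x_i)$, and let $z=\sum z_i$. The two terms of $S_4$ with signs $(\pm\sg,1)$ add up to
\[
\sg_1\sg_2\sg_3\prod_{i<j}P(z_i-z_j)\cdot P(c+z)\prod_iP(c+z_i)\cdot\Bigl[A(z,c)-\prod_iA(z_i,c)\Bigr].
\]
By \eqref{eq:large} the bracket is $-2\ell_3\prod_{i<j}(x_i+x_j)\,\tau^{-3}+O(\tau^{-4})$. By Lemma~\ref{lem:large} and \eqref{eq:pair3}, the leading coefficient in $\tau$ of the whole expression is therefore $(e_1\Delta)(x)^\mu$ times a nonzero polynomial independent of $\sg$. So $\sum_\sg(e_1\Delta)(\sg t)^\mu$ vanishes identically. At $t=(1,2,3)$ this says
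\[
60^\mu-48^\mu-12^\mu=0,
\]
which forces $\mu=1$. The proof of Theorem~\ref{thm:graphs} is complete.\qed

\section{Discussion}

The proof indicates why the degrees $3$ and $5$ are exceptional. The order of $P$ at the origin leaves room for at most two free components. On the other hand, a sum of two momenta lying on one component usually forces their difference onto another. For $m=3$ no nontrivial sum of two momenta lies on $V$. For $m=5$ the only such sums have $\kappa=1$, which is exactly the exception that Lemma~\ref{lem:pairing}(b) permits. From $m=7$ on, further components are forced, and they are incompatible with Lemma~\ref{lem:large}.

\end{document}
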